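\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Residual Nilpotence\\ at Every Prime and over the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RFR$p$ condition of Koberda and Suciu strengthens both Agol's RFRS condition and the property of being residually a finite $p$-group. Free groups, orientable surface groups and right-angled Artin groups satisfy it for every prime $p$. Koberda and Suciu asked whether a finitely generated group that satisfies it for every $p$ must be residually torsion-free nilpotent.

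We show that the answer is negative, even for finitely presented groups. Our counterexample has an aspherical presentation with seven generators and twelve commutator relators. In particular, a finitely presented group can be residually a finite $p$-group for every prime $p$ without being residually torsion-free nilpotent.

We also give a solvable counterexample of derived length three, the least possible, in which no subgroup of finite index is residually torsion-free nilpotent.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is \emph{residually $p$} if each of its non-trivial elements survives in a finite $p$-group quotient. It is \emph{residually torsion-free nilpotent} if each of them survives in a torsion-free nilpotent quotient. The second property is the characteristic zero analogue of the first, and the two are related by a classical theorem.

\begin{thm}[Gruenberg \cite{Gr}]\label{thm:Gruenberg}
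A finitely generated, residually torsion-free nilpotent group is residually $p$ for every prime $p$.
\end{thm}

The converse fails, by an example of Hartley \cite{Har}. One may hope to restore it by restricting the $p$-groups that are allowed. For a finitely generated group $\Lambda$ and a prime $p$, put $R_1(\Lambda)=\Lambda$ and
\[
R_{n+1}(\Lambda)=\ker\Big(R_n(\Lambda)\longrightarrow \big(H_1(R_n(\Lambda),\Z)/\mathrm{torsion}\big)\otimes\Fp\Big).
\]
Following Koberda and Suciu \cite[Section 2]{KS}, we call $\Lambda$ \emph{residually finite rationally $p$}, or RFR$p$, if $\bigcap_n R_n(\Lambda)=1$. This is a one-prime version of the RFRS condition, which underlies the virtual fibering theorems of Agol \cite{Ag} and Kielak \cite{Ki}. It is much stronger than being residually $p$: for instance, no non-abelian nilpotent group satisfies it.

Free groups, closed orientable surface groups, right-angled Artin groups and the fundamental groups of boundary manifolds of line arrangements in $\mathbb{C}^2$ are RFR$p$ for every $p$ \cite{KS}. Groups with this property are known to be bi-orderable and residually torsion-free polycyclic \cite{KS}. This led to the following question.

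\begin{question}[{Koberda--Suciu \cite[Section 3.1]{KS}}]\label{q:KS}
If a finitely generated group is RFR$p$ for every prime $p$, must it be residually torsion-free nilpotent?
\end{question}

We answer it in the negative with an explicit group. Write $[a,b]=aba^{-1}b^{-1}$, let $w$ stand for the word $[s,[s,e]]$, and let
\begin{equation}\label{eq:G}
G=\left\langle s,t,e,r_1,r_2,r_3,z\;\middle|\;
\begin{array}{l}
{[s,t]},\\
{[r_1,s]},\ [r_1,w],\ [r_2,t],\ [r_2,e],\ [r_3,st],\ [r_3,e],\\
{[z,r_1s]},\ [z,r_2t],\ [z,r_3st],\ [z,w],\ [z,e]
\end{array}\right\rangle .
\end{equation}

\begin{thm}\label{thm:main}
The group $G$ has the following properties.
\begin{enumerate}
\item It is RFR$p$ for every prime $p$.
\item The element $[z,ses^{-1}]$ is non-trivial in $G$, and trivial in every torsion-free nilpotent quotient of $G$.
\item The presentation complex of \eqref{eq:G} is aspherical.
\end{enumerate}
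\end{thm}

Thus the converse of Theorem \ref{thm:Gruenberg} fails among groups with a finite two-dimensional classifying space. We know of no earlier finitely presented counterexample to this converse, with or without the RFR$p$ condition.

The group is built around a simple difference between characteristic zero and characteristic $p$. Take the two axes and the diagonal in $\Z^2$. Consider the function on their union which is $j$ at the point $(j,0)$, and zero on the other two lines. It is not the restriction of a rational polynomial, because a polynomial that vanishes on two lines through the origin has zero gradient there. On the other hand, it is well defined modulo every prime power $q$, because any two of the three lines in $(\Z/q)^2$ still meet only at the origin. Torsion-free nilpotent quotients see only polynomial functions, while finite $p$-quotients see this one as well.

To express the configuration by finitely many relations, we use a device going back to Higman \cite{Hi}: an infinitely generated subgroup is cut out by a finitely generated subgroup of an HNN extension. The main work is to show that, in our case, this step preserves separability by finite $p$-groups.

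\subsection*{Solvable Groups}

Without finite presentability, there are counterexamples which are solvable and for which the failure persists in all subgroups of finite index.

\begin{thm}\label{thm:solvable}
There is a $3$-generated solvable group of derived length three which is RFR$p$ for every prime $p$, and has no residually torsion-free nilpotent subgroup of finite index.
\end{thm}

The derived length cannot be lowered, by Remark \ref{rem:metabelian}. We do not know whether $G$, or some other finitely presented counterexample, also has the finite-index property in Theorem \ref{thm:solvable}.

\medskip

Section \ref{sec:prelim} fixes notation and proves a criterion for a semidirect product to be RFR$p$. In Section \ref{sec:group} we describe the structure of $G$, reduce Theorem \ref{thm:main} to two propositions, and prove the one about torsion-free nilpotent quotients. The other, about finite $p$-quotients, occupies Section \ref{sec:closed}. Theorem \ref{thm:solvable} is proved in Section \ref{sec:solvable}, which depends only on Section \ref{sec:prelim}.

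\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a fixed but arbitrary prime, and $q$ denotes a power of $p$.

\subsection*{Further notation}

\begin{itemize}
\item A subset $J$ of a group $\Lambda$ is \emph{$p$-closed} if it is closed in the pro-$p$ topology. This means that for every $g\notin J$ there is a homomorphism $\theta$ from $\Lambda$ to a finite $p$-group with $\theta(g)\notin\theta(J)$.
\item For a set $X$, we denote the free group on $X$ by $\F(X)$, and the free abelian group on $X$ by $\Z[X]$.
\item An action of $\Lambda$ on $X$ gives semidirect products $\F(X)\rtimes\Lambda$ and $\Z[X]\rtimes\Lambda$. For subgroups $C_1,\dots,C_n\le\Lambda$ we have
\begin{equation}\label{eq:HNN}
\F\Big(\bigsqcup_i\Lambda/C_i\Big)\rtimes\Lambda\;\cong\;\big\langle\Lambda,z_1,\dots,z_n\;\big|\;[z_i,C_i]=1\text{ for all }i\big\rangle .
\end{equation}
\end{itemize}

\subsection*{The pro-$p$ topology}

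We use three standard facts. Free groups are residually $p$. A retract of a residually $p$ group is $p$-closed. A normal subgroup of $p$-power index in a finitely generated group is open and closed, and the topology induced on it is its own pro-$p$ topology. Together they give the following.

\begin{lem}\label{lem:free factor}
Let $F$ be a finitely generated free group which is normal of $p$-power index in $\Lambda$. Then every free factor of $F$ is $p$-closed in $\Lambda$.
\end{lem}

Our free factors will be fundamental groups of connected subgraphs of finite graphs, as in \cite{St}.

\subsection*{Permutational extensions}

The subgroups $R_n$ are functorial: a homomorphism $\Lambda\to\Lambda'$ of finitely generated groups maps $R_n(\Lambda)$ into $R_n(\Lambda')$. They also satisfy $R_n(R_m(\Lambda))=R_{n+m-1}(\Lambda)$.

\begin{defn}
A finitely generated group $\Lambda$ is \emph{$p$-tame} if every homomorphism from $\Lambda$ to a finite $p$-group kills $R_n(\Lambda)$ for some $n$.
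\end{defn}

A group which is $p$-tame and residually $p$ is RFR$p$. Free and free abelian groups of finite rank are $p$-tame, since for them $R_{n+1}=R_n^{\,p}[R_n,R_n]$. The first part of the next lemma is well known.

\begin{lem}\label{lem:extension}
Let a finitely generated group $\Lambda$ act on a set $X$ with finitely many orbits, and let $\widehat\Lambda$ be either $\F(X)\rtimes\Lambda$ or $\Z[X]\rtimes\Lambda$.
\begin{enumerate}
\item If $\Lambda$ is residually $p$ and all point stabilizers are $p$-closed, then $\widehat\Lambda$ is residually $p$.
\item If $\Lambda$ is $p$-tame, then so is $\widehat\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $\F(X)$; the proof for $\Z[X]$ is the same. Let $U\trianglelefteq\Lambda$ have $p$-power index, and let $X_U$ be the finite set of $U$-orbits in $X$. Then $\widehat\Lambda$ maps onto $\Lambda_U=\F(X_U)\rtimes\Lambda$, and $\Lambda_U$ contains $\F(X_U)\times U$ as a normal subgroup of $p$-power index.

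(1) The group $\F(X_U)\times U$ is residually $p$, and hence so is $\Lambda_U$. As stabilizers are $p$-closed, any given finite subset of $X$ injects into $X_U$ for some $U$. So every non-trivial element of $\widehat\Lambda$ survives in some $\Lambda_U$.

(2) Let $\theta$ map $\widehat\Lambda$ to a finite $p$-group, and put $U=\Lambda\cap\ker\theta$. Then $\theta$ factors through $\Lambda_U$. Choose $m$ with $R_m(\Lambda)\le U$. By functoriality $R_m(\Lambda_U)\le\F(X_U)\times U$, and therefore
\[
R_{n+m-1}(\Lambda_U)\le R_n\big(\F(X_U)\times U\big)\le R_n\big(\F(X_U)\big)\times U .
\]
For large $n$ the right hand side is killed by $\theta$. Hence so is $R_{n+m-1}(\widehat\Lambda)$.
\end{proof}

\section{The Finitely Presented Counterexample}\label{sec:group}

\subsection{The structure of $G$}\label{subsec:structure}

We obtain $G$ from $A=\langle s,t\rangle\cong\Z^2$ by three extensions of the form \eqref{eq:HNN}. The first is
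\[
B=\langle s,t,e\mid[s,t]\rangle=E\rtimes A,
\]
where $E$ is free on the elements $e_v=vev^{-1}$, $v\in A$. Put
\[
d_j=s^j[s,e]s^{-j}=e_{s^{j+1}}\,e_{s^j}^{-1}\qquad(j\in\Z),
\]
so that $s^jws^{-j}=d_{j+1}d_j^{-1}$. The following notation is used until the end of Section \ref{sec:closed}.

\begin{itemize}
\item $(u_1,u_2,u_3)=(s,t,st)$ and $(w_1,w_2,w_3)=(w,e,e)$.
\item $L_i=\langle u_i,w_i\rangle$ and $N_i=\langle u_i^{\,j}w_iu_i^{-j}:j\in\Z\rangle$. Thus $L_i=N_i\rtimes\langle u_i\rangle$ and $N_i=L_i\cap E$.
\item $\varphi_i\colon B\to\Z$ is a homomorphism with $\varphi_i(E)=0$ and $\varphi_i(u_i)=1$.
\item $H=\langle N_1,N_2,N_3\rangle\le E$. Explicitly,
\[
H=\big\langle\, d_{j+1}d_j^{-1}\ (j\in\Z),\quad e_v\ (v\in\langle t\rangle\cup\langle st\rangle)\,\big\rangle .
\]
\end{itemize}

The second extension is
\[
K=\big\langle B,r_1,r_2,r_3\;\big|\;[r_i,L_i]=1\text{ for }i=1,2,3\big\rangle .
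\]
Inside $M_i=L_i\times\langle r_i\rangle\le K$ consider the graph of $\varphi_i$,
\[
\Delta_i=\big\{\,l\,r_i^{\varphi_i(l)}:l\in L_i\big\}=\langle r_iu_i,\,w_i\rangle .
\]
It satisfies
\begin{equation}\label{eq:Delta_i}
\Delta_i\cap L_i=N_i\qquad\text{and}\qquad\Delta_iL_i=M_i .
\end{equation}
Let
\[
\Delta=\langle\Delta_1,\Delta_2,\Delta_3\rangle=\langle r_1s,\ r_2t,\ r_3st,\ w,\ e\rangle .
\]
By \eqref{eq:Delta_i}, this finitely generated group contains $H$. The third extension is
\[
G=\big\langle K,z\;\big|\;[z,\Delta]=1\big\rangle=\F(K/\Delta)\rtimes K .
\]

Theorem \ref{thm:main} rests on the next two propositions.

\begin{prop}\label{prop:rational}
In every torsion-free nilpotent quotient of $G$, the images of $z$ and $e_s$ commute.
\end{prop}

\begin{prop}\label{prop:closed}
For every prime $p$:
\begin{enumerate}
\item The subgroups $L_1,L_2,L_3$ are $p$-closed in $B$, and $e_s\notin H$.
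\item The subgroup $\Delta$ is $p$-closed in $K$, and $\Delta\cap B=H$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:rational} and \ref{prop:closed}]
(1) The group $A$ is residually $p$ and $p$-tame. Apply Lemma \ref{lem:extension} successively to
\[
B=\F(A)\rtimes A,\qquad K=\F\Big(\bigsqcup_iB/L_i\Big)\rtimes B,\qquad G=\F(K/\Delta)\rtimes K .
\]
The stabilizers are trivial in the first case, and $p$-closed by Proposition \ref{prop:closed} in the other two. So $G$ is residually $p$ and $p$-tame, and hence RFR$p$.

(2) By Proposition \ref{prop:closed} we have $e_s\notin\Delta$. So $z$ and $e_sze_s^{-1}$ are distinct basis elements of $\F(K/\Delta)$, and $[z,e_s]\ne1$. The rest is Proposition \ref{prop:rational}.

(3) Each $L_i$ is free on $u_i,w_i$, since these are non-commuting elements of the free group $\langle u_i,e\rangle$. We claim that $\Delta$ is free on its five listed generators.

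The group $K$ is the fundamental group of a star of groups with center $B$, leaves $M_i$ and edge groups $L_i$. Let $\Sigma$ be the fundamental star in its Bass--Serre tree \cite{Se}. As $\Delta$ is generated by elements that fix vertices of $\Sigma$, the union $\Delta\cdot\Sigma$ is a subtree, and $\Sigma$ is a fundamental domain for the action of $\Delta$ on it. The stabilizers in $\Delta$ are $\Delta\cap B=H$, then $\Delta\cap L_i=H\cap L_i=N_i$, and finally $\Delta\cap M_i=\Delta_i$ by \eqref{eq:Delta_i}. Hence $\Delta$ is obtained by amalgamating $H$ with the groups $\Delta_i=N_i\rtimes\langle r_iu_i\rangle$ along the $N_i$.

The displayed generators of $H$ are part of a basis of $E$. So $\Delta$ has a presentation on these generators and the $r_iu_i$, whose relations say that $r_iu_i$ conjugates $u_i^{\,j}w_iu_i^{-j}$ to $u_i^{\,j+1}w_iu_i^{-j-1}$. The relations serve exactly to eliminate all generators of $H$ other than $w$ and $e$. This proves the claim.

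The presentation complex of $B$ is the wedge of a torus and a circle, and is aspherical. The complex of \eqref{eq:G} is obtained from it by attaching four cylinders over roses, one for each of $r_1,r_2,r_3,z$. We have just shown that the attaching maps are $\pi_1$-injective. A graph of aspherical spaces with $\pi_1$-injective attaching maps is aspherical, so we are done.
\end{proof}

\subsection{Torsion-free nilpotent quotients}

We use the classical fact that a finitely generated torsion-free nilpotent group embeds in a group of upper unitriangular matrices over $\Q$ (see \cite[Chapter 5]{Seg}).

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Consider a homomorphism from $G$ to such a matrix group, and denote elements and their images by the same letters. Let $\mathcal C$ be the algebra of matrices that commute with $z$. It contains $H$, because $H\le\Delta$.

Put $\sigma=\log s$ and $\tau=\log t$. These are commuting nilpotent matrices, so $\log(st)=\sigma+\tau$. The matrix $\exp(k\tau)\,e\exp(-k\tau)$ is a polynomial in $k$. For integer $k$ it equals $e_{t^k}\in\mathcal C$. So all its coefficients lie in $\mathcal C$, and in particular $\tau e-e\tau\in\mathcal C$. The same argument for $st$ gives $(\sigma+\tau)e-e(\sigma+\tau)\in\mathcal C$. Subtracting, we get
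\begin{equation}\label{eq:derivative}
\sigma e-e\sigma\in\mathcal C .
\end{equation}

Now consider the matrix-valued polynomial
\[
x(j)=\exp(j\sigma)\,(e-1)\exp(-j\sigma),
\]
which equals $e_{s^j}-1$ for integer $j$. Let $\mathcal A$ be the $\Q$-algebra without unit generated by the $x(j)$, $j\in\Z$. It is nilpotent, and it contains the coefficients of $x$. Put $\mathcal D=\mathcal A\cap\mathcal C$. Then $x(0)=e-1\in\mathcal D$, and $x'(0)\in\mathcal D$ by \eqref{eq:derivative}. Moreover, for every integer $j$ the algebra $\mathcal D$ contains
\[
d_{j+1}d_j^{-1}-1=e_{s^{j+2}}\,e_{s^{j+1}}^{-1}\,e_{s^j}\,e_{s^{j+1}}^{-1}-1\equiv x(j+2)-2x(j+1)+x(j)\pmod{\mathcal A^2}.
\]

Project $x$ to the vector space $\mathcal A/(\mathcal D+\mathcal A^2)$. The resulting polynomial has zero second difference, so its degree is at most one. Its value and its derivative at $0$ both vanish, so it is zero. Therefore $\mathcal A=\mathcal D+\mathcal A^2$. Since $\mathcal D$ is a subalgebra, this gives $\mathcal A^k\subseteq\mathcal D+\mathcal A^{k+1}$ for all $k$, and by nilpotence $\mathcal A=\mathcal D$. In particular, $e_s=1+x(1)$ commutes with $z$.
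\end{proof}

\section{Separation by Finite $p$-Groups}\label{sec:closed}

In this section we prove Proposition \ref{prop:closed}. Part (1) is contained in Section \ref{subsec:lines}. For part (2), we first treat the analogous statement for amalgams of finite $p$-groups in Section \ref{subsec:finite}, and then reduce to it in Section \ref{subsec:reduction}.

\subsection{Three lines modulo $q$}\label{subsec:lines}

Let $A_q=A/A^q\cong(\Z/q)^2$, let $E_q$ be the free group on $\{e_v:v\in A_q\}$, and let $B_q=E_q\rtimes A_q$. This is a quotient of $B$.

\begin{lem}\label{lem:H closed}
The subgroups $H$ and $N_1$ are $p$-closed in $B$, and $e_s\notin H$.
\end{lem}

\begin{proof}
Let $J=\langle N_1,\ e_v\ (v\in Y)\rangle$, where $Y=\langle t\rangle\cup\langle st\rangle$ or $Y=\emptyset$. So $J$ is $H$ or $N_1$. Note that $N_1$ is generated by the elements $d_0d_j^{-1}$, $j\in\Z$.

Let $g\in B\setminus J$. If $g\notin E$, then $g$ is separated from $J$ in $A_q$ for large $q$. Assume that $g\in E$. The elements
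\[
d_j\quad(j\in\Z),\qquad e_v\quad(v=1\text{ or }v\notin\langle s\rangle)
\]
form a basis of $E$. Choose $n\ge1$ so that the reduced word of $g$ in this basis involves only letters $d_j$ with $|j|\le n$ and letters $e_{s^at^b}$ with $|a|,|b|\le n$. Take $q>2n+2$.

In $E_q$ the element $d_j$ depends only on $j$ modulo $q$, and the product $d_{j+q-1}\cdots d_{j+1}d_j$ telescopes to $1$. The elements
\[
d_j\quad(j\in\Z/q,\ j\ne n+1),\qquad e_v\quad(v\in A_q,\ v=1\text{ or }v\notin\langle s\rangle)
\]
form a basis of $E_q$, and the omitted element is given by $d_{n+1}^{-1}=d_{n+q}\cdots d_{n+3}d_{n+2}$. Let $Y_q$ be the image of $Y$ in $A_q$. It contains no non-trivial power of $s$, so each $e_v$ with $v\in Y_q$ is a basis element. The image $J_q$ of $J$ in $E_q$ is generated by
\[
e_v\quad(v\in Y_q),\qquad d_0d_j^{-1}\quad(j\ne n+1),\qquad d_0\,d_{n+q}\cdots d_{n+3}d_{n+2}.
\]

Let $\psi\colon E_q\to\Z/q$ send the basis elements $d_j$ to $1$ and the basis elements $e_v$ to $0$. The covering of the rose that corresponds to $\ker\psi$ has vertex set $\Z/q$. Let $\Theta$ be its subgraph consisting of
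\begin{itemize}
\item the loops $e_v$ at the vertex $0$, for $v\in Y_q$,
\item the edges $d_j$ from $0$ to $1$, for $j\ne n+1$,
\item the arc $1\to2\to\dots\to q-1\to0$ with successive labels $d_{n+q},\dots,d_{n+3},d_{n+2}$.
\end{itemize}
Then $J_q=\pi_1(\Theta,0)$. So $J_q$ is a free factor of $\ker\psi$. By Lemma \ref{lem:free factor} it is $p$-closed in $E_q$, and hence in $B_q$.

It remains to check that the image of $g$ is not in $J_q$. By the choice of $q$, the letters of $g$ map to distinct basis elements of $E_q$, none of which is $d_{n+2}$. So the word of $g$ stays reduced. Suppose that it labels a closed path in $\Theta$ at $0$. A reduced closed path at $0$ that enters the arc must traverse all of it, including the edge $d_{n+2}$. Hence our path avoids the arc. Its label is then a product of words $d_id_j^{-1}$ and of letters $e_v^{\pm1}$ for which $v$ maps into $Y_q$. For $v=s^at^b$ with $|a|,|b|\le n$, the last condition implies $v\in Y$, because $q>2n$. Thus $g\in J$, a contradiction.

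Finally, the image of $H$ in $E_q$ lies in $\ker\psi$, whereas $\psi(e_s)=\psi(d_0e)=1$. So $e_s\notin H$.
\end{proof}

\begin{defn}
A finite $p$-group quotient $\ov B$ of $B$ is \emph{admissible of level $q$} if the projection $B\to A_q$ factors as $B\to B_q\to\ov B\to A_q$. Images in $\ov B$ are denoted by bars.
\end{defn}

In an admissible quotient, $\ov A$ maps isomorphically onto $A_q$. Every finite $p$-quotient $P$ of $B$ factors through admissible quotients of all large levels: take $q$ divisible by the exponent of $P$, and let $\ov B$ be the image of $B$ in $P\times A_q$. Consequently, any finite number of elements can be separated from given $p$-closed sets in a single admissible quotient, of level as large as we wish.

\begin{lem}\label{lem:double cosets}
For $i=1,2,3$, the sets $L_i$ and $HL_i$ are $p$-closed in $B$.
\end{lem}

\begin{proof}
We first show that if $J\le E$ is $p$-closed in $B$, then so is $J\langle u_i\rangle$. Let $g=yv\notin J\langle u_i\rangle$, with $y\in E$ and $v\in A$. If $v\notin\langle u_i\rangle$, then $g$ is separated from $J\langle u_i\rangle$ in $A_q$ for large $q$, since $A/\langle u_i\rangle\cong\Z$. Otherwise $y\notin J$, and we choose an admissible quotient with $\ov y\notin\ov J$. An equality $\ov y\,\ov v=\ov h\,\ov u_i^{\,j}$ with $h\in J$ would give $\ov v=\ov u_i^{\,j}$ by projecting to $A_q$, and then $\ov y=\ov h$. So $\ov g\notin\ov J\langle\ov u_i\rangle$.

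By Lemma \ref{lem:H closed}, this applies to $HL_i=H\langle u_i\rangle$ and to $L_1=N_1\langle s\rangle$. The subgroups $L_2$ and $L_3$ are retracts of $B$, which is residually $p$ by Lemma \ref{lem:extension}.
\end{proof}

Lemmas \ref{lem:H closed} and \ref{lem:double cosets} prove part (1) of Proposition \ref{prop:closed}.

\subsection{Amalgams of finite $p$-groups}\label{subsec:finite}

Fix an admissible quotient $\ov B$ of level $q$. We keep the names $u_i,w_i$ for the images of these elements. Each $\varphi_i$ induces a homomorphism $\varphi_i\colon\ov B\to\Z/q$ which kills $\ov H$. Let
\[
\ov M_i=\ov L_i\times\langle r_i\mid r_i^{\,q}\rangle,
\]
and let $\ov K$ be the fundamental group of the star of groups with center $\ov B$, leaves $\ov M_i$ and edge groups $\ov L_i$. There is a natural surjection $K\to\ov K$. It maps $\Delta_i$ onto
\[
\ov\Delta_i=\big\{l\,r_i^{\varphi_i(l)}:l\in\ov L_i\big\},
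\]
and $\Delta$ onto $\ov\Delta=\langle\ov\Delta_1,\ov\Delta_2,\ov\Delta_3\rangle$.

The next lemma is the heart of the argument. We want $\ov K$ to act so that $\ov\Delta$ fixes a point whose stabilizer in $\ov B$ is exactly $\ov H$. The obvious attempt is to act on $\ov B/\ov H$, letting $r_i$ rotate the $u_i$-cycle of the base point backwards and fix everything else. But these three cycles meet in a single point, so they do not generate a $p$-group. We use a linear version of this action instead.

\begin{lem}\label{lem:unipotent}
There is a homomorphism $\theta$ from $\ov K$ to a finite $p$-group, injective on $\ov B$ and on each $\ov M_i$, such that
\[
\theta(\ov\Delta)\cap\theta(\ov B)=\theta(\ov H)\qquad\text{and}\qquad\theta(\ov\Delta)\cap\theta(\ov M_i)=\theta(\ov\Delta_i).
\]
\end{lem}

\begin{proof}
Let $V=\Fp[\ov B/\ov H]$ be the permutation module, and let $x\in V$ be the trivial coset. As $\varphi_i$ kills $\ov H$ and $u_i$ has order $q$, the formula
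\[
\pi_i(bx)=u_i^{\varphi_i(b)}x\qquad(b\in\ov B)
\]
defines a linear map $\pi_i\colon V\to V$. It is a projection onto the span of the $q$ distinct vectors $u_i^{\,j}x$, and
\begin{equation}\label{eq:pi}
\pi_i(by)=u_i^{\varphi_i(b)}\pi_i(y)\qquad\text{for all }b\in\ov B,\ y\in V .
\end{equation}
By \eqref{eq:pi}, $\pi_i$ commutes with $u_i$, and $\pi_iw_i=\pi_i$. Since $u_i^{-j}w_iu_i^{\,j}\in\ov H$, the element $w_i$ fixes every $u_i^{\,j}x$, so also $w_i\pi_i=\pi_i$. Thus $\pi_i$ commutes with $\ov L_i$.

Let $r_i$ act on $V$ by the operator
\[
\rho_i=1+(u_i^{-1}-1)\pi_i .
\]
It equals $u_i^{-1}$ on the image of $\pi_i$ and the identity on the kernel. So $\rho_i^{\,q}=1$, and $\rho_i$ commutes with $\ov L_i$. We obtain a representation $\rho\colon\ov K\to\mathrm{GL}(V)$ extending the action of $\ov B$.

The image of $\rho$ is a $p$-group. To see this, let $I$ be the augmentation ideal of $\Fp[\ov B]$. It is nilpotent, because $\ov B$ is a finite $p$-group. Equation \eqref{eq:pi} gives
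\[
\pi_i\big((b-1)y\big)=\big(u_i^{\varphi_i(b)}-1\big)\pi_i(y),
\]
so $\pi_i(I^kV)\subseteq I^kV$ by induction on $k$. Hence $(\rho_i-1)I^kV\subseteq I^{k+1}V$. All generators of $\ov K$ therefore act trivially on the factors of the finite filtration $I^kV$, and $\rho(\ov K)$ is unitriangular in a suitable basis.

The stabilizer of $x$ in $\ov B$ is $\ov H$. For $l\in\ov L_i$ we have $l\,r_i^{\,n}x=u_i^{\varphi_i(l)-n}x$, so the stabilizer of $x$ in $\ov M_i$ is $\ov\Delta_i$. In particular, $\ov\Delta$ fixes $x$.

Let $\theta$ be the product of $\rho$ and the natural map $\ov K\to\ov B\times(\Z/q)^3$. The second factor makes $\theta$ injective on the vertex groups. If an element of a vertex group has its image in $\theta(\ov\Delta)$, then it fixes $x$, and so it lies in $\ov H$ or in $\ov\Delta_i$, respectively. The opposite inclusions are clear.
\end{proof}

Let $T$ be the Bass--Serre tree of $\ov K$. Let $\Sigma\subset T$ be the fundamental star, with center $o$ stabilized by $\ov B$ and edges $\varepsilon_i$ stabilized by $\ov L_i$. Since $\ov\Delta$ is generated by elements that fix vertices of $\Sigma$, the union $T_0=\ov\Delta\cdot\Sigma$ is a subtree.

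\begin{lem}\label{lem:finite case}
The subgroup $\ov\Delta$ is $p$-closed in $\ov K$, and $\ov\Delta\cap\ov B=\ov H$.
\end{lem}

\begin{proof}
The second statement is immediate from Lemma \ref{lem:unipotent}. For the first, let $F=\ker\theta$. It acts freely on $T$ with finite quotient, so $F=\pi_1(F\backslash T)$ is free of finite rank.

Suppose that $f\in F$ maps a vertex of $T_0$ into $T_0$. The vertices of $\Sigma$ lie in distinct $\ov K$-orbits, so $f\delta a=\delta'a$ for some vertex $a$ of $\Sigma$ and some $\delta,\delta'\in\ov\Delta$. Then $\delta'^{-1}f\delta$ lies in the vertex group of $a$, and its image under $\theta$ lies in $\theta(\ov\Delta)$. By Lemma \ref{lem:unipotent} it belongs to $\ov\Delta$, and so does $f$.

It follows that $(F\cap\ov\Delta)\backslash T_0$ embeds in $F\backslash T$ as a connected subgraph. Hence $F\cap\ov\Delta$ is a free factor of $F$, and it is $p$-closed in $\ov K$ by Lemma \ref{lem:free factor}. The group $\ov\Delta$ is a finite union of its cosets, so it is $p$-closed too.
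\end{proof}

\subsection{Closedness of $\Delta$}\label{subsec:reduction}

\begin{proof}[Proof of part (2) of Proposition \ref{prop:closed}]
Let $b\in B\setminus H$. By Lemma \ref{lem:H closed} there is an admissible quotient with $\ov b\notin\ov H$. By Lemma \ref{lem:finite case}, $\ov b\notin\ov\Delta$. This proves that $\Delta\cap B=H$.

Now let $g\in K\setminus\Delta$. By Lemma \ref{lem:finite case}, it is enough to find an admissible quotient for which $\ov g\notin\ov\Delta$. We may replace $g$ by any element of the coset $\Delta g$. Among all expressions
\[
g=b_0\,r_{i_1}^{n_1}\,b_1\cdots r_{i_m}^{n_m}\,b_m\qquad(b_k\in B)
\]
of all elements of this coset, choose one with $m$ minimal. If $m=0$, then $g\in B\setminus H$, and this case was handled above. Assume that $m\ge1$. Minimality has three consequences:
\begin{enumerate}
\item[(a)] $n_k\ne0$ for all $k$.
\item[(b)] If $i_k=i_{k+1}$, then $b_k\notin L_{i_k}$.
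\item[(c)] $b_0\notin HL_{i_1}$.
\end{enumerate}
The first two are clear. If (c) failed, then \eqref{eq:Delta_i} would give
\[
b_0r_{i_1}^{n_1}\in HM_{i_1}=H\Delta_{i_1}L_{i_1}\subseteq\Delta B,
\]
and we could lower $m$.

By Lemma \ref{lem:double cosets} there is an admissible quotient, of level $q>\max_k|n_k|$, in which (b) and (c) still hold. Consider the path in $T$ from $o$ to $\ov go$ determined by the expression for $g$. By (a), (b) and the choice of $q$ it does not backtrack, so it is the geodesic. Its first edge is $\ov b_0\varepsilon_{i_1}$.

Suppose that $\ov g\in\ov\Delta$. Then both ends of the geodesic lie in the subtree $T_0$, and so does its first edge. Thus $\ov b_0\varepsilon_{i_1}=\delta\varepsilon_{i_1}$ for some $\delta\in\ov\Delta$. It follows that $\delta\in\ov b_0\ov L_{i_1}\subseteq\ov B$, so $\delta\in\ov H$ by Lemma \ref{lem:finite case}. Hence $\ov b_0\in\ov H\,\ov L_{i_1}$, contrary to the choice of the quotient.
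\end{proof}

Both propositions of Section \ref{subsec:structure} are now established, and with them Theorem \ref{thm:main}.

\section{A Solvable Counterexample}\label{sec:solvable}

Here the function on three lines is replaced by a function on $\Z$ that preserves congruences without being a polynomial. Such functions were studied by R.~R.~Hall \cite{Hal} under the name of pseudo-polynomials. We use
\[
a(j)=\sum_{n\ge0}\ \prod_{i=0}^{n-1}(j^2-i^2)\qquad(j\in\Z).
\]
The $n$-th term is an integer polynomial in $j$. It is positive for $n\le|j|$ and zero for $n>|j|$. Therefore $a(0)=1$, and $a(j+q)\equiv a(j)\pmod q$ for all $j$ and $q$. The term $n=|j|$ shows that $a(j)\ge|j|!$, so $j\mapsto a(mj)$ is not a polynomial for any $m\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
Let $D=\Z[t^{\pm1}]$, and let $W=D\rtimes\langle t\rangle=\Z\wr\Z$. By Lemma \ref{lem:extension}, $W$ is residually $p$ and $p$-tame. Define an additive map $\lambda\colon D\to\Z$ by $\lambda(t^j)=a(j)$, and put
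\[
C=\ker\lambda\le W,\qquad S=\Z[W/C]\rtimes W .
\]
The group $S$ is generated by $t$, the element $y$ corresponding to $1\in D$, and the basis element $z$ corresponding to the coset $C$. Its derived length is at most three, and Remark \ref{rem:metabelian} below will show that it is exactly three. The centralizer of any non-trivial power of $z$ in $W$ is $C$.

The subgroup $C$ is $p$-closed in $W$. Indeed, an element outside $D$ is separated from $C$ in a cyclic quotient $\Z/q$. An element $f\in D\setminus C$ is separated from $C$ in $(\Z/q)\wr(\Z/q)$ once $q>|\lambda(f)|$, because $\lambda$ modulo $q$ factors through $(\Z/q)[t]/(t^q-1)$. By Lemma \ref{lem:extension}, $S$ is RFR$p$ for every $p$.

Let $S'\le S$ have finite index, and choose $m\ge1$ such that $S'$ contains all $m$-th powers. Since $\lambda(m)=m\ne0$, the element $[y^m,z^m]\in S'$ is non-trivial. We show that it dies in every torsion-free nilpotent quotient $N$ of $S'$.

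Let $N$ have class at most $n$. The element $m(t^m-1)^n\in D$ is a commutator of weight $n+1$ in $y^m$ and $t^m$. So it dies in $N$, and so do its conjugates
\[
f_j=m\,t^{mj}(t^m-1)^n\qquad(j\in\Z).
\]
The number $\lambda(f_j)$ is $m$ times the $n$-th finite difference of the function $j\mapsto a(mj)$. As this function is not a polynomial, there is a $j$ with $\lambda(f_j)=mk\ne0$. The Laurent polynomial $mk-f_j$ lies in $C\cap S'$, and so commutes with $z^m$. Its image in $N$ is that of $(y^m)^k$. Roots are unique in a torsion-free nilpotent group, so $y^m$ itself commutes with $z^m$ in $N$.
\end{proof}

\begin{rem}\label{rem:metabelian}
A standard argument shows that there is no metabelian counterexample to Question \ref{q:KS}. Let $\Lambda$ be finitely generated, metabelian, and residually $p$ for infinitely many $p$. Then $\Lambda$ is torsion-free. Suppose that $g$ dies in all its torsion-free nilpotent quotients. After passing to a power, we may assume that $g$ lies in $M=[\Lambda,\Lambda]$. This is a finitely generated module over the Noetherian ring $\Z[\Lambda/M]$. Let $I$ be the augmentation ideal of that ring.

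For every $n$, some non-zero multiple of $g$ lies in $I^nM$. Krull's intersection theorem, applied to $M\otimes\Q$, gives an integer $m\ne0$ and an element $\xi\in I$ with $mg=\xi g$. Then $m^ng\in I^nM$ for all $n$, so $g$ dies in every finite $p$-quotient with $p\nmid m$. Hence $g$ is trivial.
\end{rem}

\end{document}
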